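\documentclass[a4paper,11pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage{natbib}
\numberwithin{equation}{section}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\bPhi}{\overline{\Phi}}

\begin{document}

\title{Simultaneous Confidence Intervals for Ranks\\ Using the Step-Down Version of Tukey's Test}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Simultaneous confidence intervals (CIs) for the ranks of $n$ Gaussian centers can be derived from Tukey's honest significant difference test (HSD). The classical step-down version of this test (REGWQ) gives uniformly shorter intervals, but it has not been known to protect against directional (type III) errors. We study this question when the observations have a common known standard error. For $\alpha$ bounded away from one, we prove that the probability of any type I or type III error is at most $\alpha$, whatever the centers, as soon as $n/\alpha$ exceeds a constant. The resulting CIs for the ranks then have joint level exactly $1-\alpha$. For every $n$ and $\alpha$, we prove that the probability of a type III error is at most $-\log(1-\alpha)$, which is $0.0513$ for $\alpha=0.05$, and we give explicit critical values that yield valid CIs. When at most two centers share a value, the step-down intervals identify all ranks at the optimal separation of $4\sqrt{\log n}$ standard errors, whereas Tukey's HSD and its sequential-rejective variant need at least $(2+2\sqrt2)\sqrt{\log n}$.\\
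\textbf{Keywords:} Tukey's HSD, multiple range test, REGWQ, directional errors, ranking.
\end{abstract}

\section{Introduction}
A league table of hospitals or schools is computed from noisy indicators, and its readers usually look at the institutions which happen to come first or last. Statements about these institutions require confidence intervals (CIs) that cover all the true ranks at once. Such intervals tend to be long, so the power of the underlying multiple comparison procedure matters.\\

\citet{AGZ17} obtained simultaneous CIs for ranks from Tukey's honest significant difference test (HSD), and shortened them by a sequential-rejective algorithm applied to the one-sided hypotheses $\mu_i\le\mu_j$. \citet{Mogstad} developed a stepwise method of the same kind for general estimators. Other constructions use joint intervals for the centers \citep{Klein}, the partitioning principle \citep{AZSG21}, or a rescaling of the level when ties are excluded \citep{AGZ22}. The gain of the sequential algorithm is limited, because half of the one-sided hypotheses are never rejected. Its critical value keeps paying for about $n^2/2$ comparisons, however far apart the centers are.

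The step-down version of Tukey's test, known as REGWQ after \citet{Ryan}, \citet{Einot} and \citet{Welsch}, does not have this defect. It controls the familywise error rate for the hypotheses $\mu_i=\mu_j$ \citep{HochbergBook}. A statement about ranks, however, also requires the signs of the significant differences to be right. \citet[Section 4]{AGZ17} set the procedure aside because no proof of this was available. Control of directional errors by stepwise tests is an old problem. It was established for independent test statistics, under distributional conditions, by \citet{Shaffer}. \citet{Finner99} extended her result and also treated a modified Scheff\'e method and the comparison of three means; see \citet{Westfall} and \citet{GuoRomano} for later work. We know of no earlier result of this kind for the step-down range test with a general number of means.\\

We prove that REGWQ, with its usual critical values, controls type I and type III errors jointly at level $\alpha$ whenever $n/\alpha$ is large enough. The bound has no remainder term and requires no condition on the centers. For the remaining values of $n$ and $\alpha$ we prove slightly weaker bounds, which give valid CIs after an explicit adjustment of the level. We also show that the step-down intervals attain the optimal separation threshold in a problem where Tukey's HSD and its sequential variant do not. All our results assume equal standard errors.\\

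Section \ref{sec:context} fixes the notation. Section \ref{sec:stepdown} describes the method and states the main result. Section \ref{sec:alln} gives the bounds for arbitrary $n$, and Section \ref{sec:compare} compares the methods. Section \ref{sec:discussion} says what remains open. All proofs are in the Appendix.

\section{Context and Objective}\label{sec:context}
We observe $n\ge2$ independent Gaussian variables with unknown centers and a common known standard deviation, which we take to be one:
\[
y_i=\mu_i+Z_i,\qquad Z_i\sim\mathcal N(0,1),\qquad i=1,\dots,n.
\]
\begin{definition}[ranks]
The set-rank of $\mu_i$ is the integer interval $[l_i,u_i]$, where $l_i=1+\#\{j:\mu_j<\mu_i\}$ and $u_i=n-\#\{j:\mu_j>\mu_i\}$.
\end{definition}
Following \citet{AGZ17}, we want intervals $[L_i,U_i]$ such that, for every $\mu\in\mathbb R^n$,
\begin{equation}\label{eq:cover}
\PP_\mu\bigl([l_i,u_i]\subseteq[L_i,U_i]\text{ for all }i\bigr)\ge1-\alpha .
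\end{equation}
Write $i\succ j$ when a procedure declares that $\mu_i>\mu_j$, and put
\begin{equation}\label{eq:CI}
L_i=1+\#\{j:i\succ j\},\qquad U_i=n-\#\{j:j\succ i\}.
\end{equation}
An \emph{error} is a pair $(i,j)$ with $i\succ j$ and $\mu_i\le\mu_j$. It is of type I if $\mu_i=\mu_j$ and of type III if $\mu_i<\mu_j$. When there is no error, the intervals \eqref{eq:CI} cover all the set-ranks.

A \emph{group} is a maximal set of indices with the same center. For a set of indices $S$, we write $R(S)=\max_Sy-\min_Sy$. The range of $Z_1,\dots,Z_p$ is denoted by $R_p$. Finally, $\varphi$ and $\Phi$ are the standard Gaussian density and distribution function, and $\bPhi=1-\Phi$.

\section{Simultaneous Confidence Intervals for Ranks Using Step-Down Tukey}\label{sec:stepdown}
\paragraph{The method.} Take critical values $0=c_1\le c_2\le\dots\le c_n$. A set $S$ is \emph{accepted} if $R(S)\le c_{|S|}$. We declare $i\succ j$ if $y_i>y_j$ and no accepted set contains both $i$ and $j$. An accepted set stays accepted when we add an observation lying between its extremes. It is therefore enough to examine the $\mathcal O(n^2)$ runs of consecutive order statistics. For the same reason,
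\begin{equation}\label{eq:mono}
i\succ j,\quad y_{i'}\ge y_i,\quad y_{j'}\le y_j\quad\Longrightarrow\quad i'\succ j'.
\end{equation}

For $x>0$, let $c_1(x)=0$ and define $c_p(x)$ for $p\ge2$ by
\[
\PP\bigl(R_p\le c_p(x)\bigr)=e^{-px}.
\]
The following fact is classical, see \citet{Finner90}. We prove it in Appendix \ref{app:entropy} in a quantitative form that is needed later.
\begin{lemma}\label{lem:increasing}
The sequence $c_p(x)$ is nondecreasing in $p$.
\end{lemma}
REGWQ at level $\alpha$ takes $x=-\log(1-\alpha)/n$ and $c_p=c_p(x)$, so that a set of size $p$ is tested at level $1-(1-\alpha)^{p/n}$. There is one exception: for $n\ge3$, $c_{n-1}$ is lowered to the larger of $c_{n-2}$ and the $1-\alpha$ quantile of $R_{n-1}$. Since $c_n$ is the critical value of Tukey's HSD, the intervals \eqref{eq:CI} are always contained in those of Tukey's HSD. Our main result is the following.

\begin{proposition}\label{prop:main}
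For every $\bar\alpha<1$ there is a constant $C_0$ with the following property. If $0<\alpha\le\bar\alpha$ and $n/\alpha\ge C_0$, then REGWQ at level $\alpha$ satisfies
\[
\sup_{\mu\in\mathbb R^n}\PP_\mu(\text{at least one error of type I or III})=\alpha .
\]
Its intervals \eqref{eq:CI} satisfy \eqref{eq:cover}, with equality when all centers are equal.
\end{proposition}
The proof is in Appendices \ref{app:estimates} and \ref{app:main}. Larger critical values only remove declarations, so the upper bound also covers the levels $\alpha p/n$ of Ryan and Welsch.

The difficulty is that the level is also exhausted when the centers form several groups of size at least two which move infinitely far apart. At finite distances type III errors become possible, and something has to pay for them. They are paid for by two gains. A large range is harmless when its extremes are in the correct order, and a group with a large range can become accepted when a neighbouring observation falls inside it. For two groups, the losses and gains can be compared exactly.

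\begin{lemma}\label{lem:two}
For all $n$ and $\alpha$, if the centers take at most two distinct values, then REGWQ at level $\alpha$ makes an error with probability at most $\alpha$.
\end{lemma}
The proof, in Appendix \ref{app:two}, shows that a derivative changes sign at most once. This strategy goes back to \citet{Shaffer}.

\section{Guarantees for Any Number of Centers}\label{sec:alln}
The constant $C_0$ that our proof would give is very large. The next result has no such restriction and is proved by a different argument.

\begin{proposition}\label{prop:alln}
Let $n\ge2$ and $x>0$, and suppose that $c_p\ge c_p(x)$ for $2\le p\le n$. Then for every $\mu\in\mathbb R^n$,
\begin{align}
\PP_\mu(\text{at least one error of type III})&\le(n-1)x,\label{eq:III}\\
\PP_\mu(\text{at least one error of type I or III})&\le\tfrac32\,nx.\label{eq:both}
\end{align}
\end{proposition}
The REGWQ values satisfy the hypothesis with $x=-\log(1-\alpha)/(n-1)$. Hence \emph{REGWQ makes a type III error with probability at most $-\log(1-\alpha)$, for all $n$ and $\alpha$.} Moreover, the critical values $c_p(2\alpha/(3n))$ give intervals satisfying \eqref{eq:cover} for all $n$ and $\alpha$. If ties are excluded, the values $c_p(\alpha/(n-1))$ are enough.

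The adjustment costs little. For $n=100$ and $\alpha=0.05$, the critical value of Tukey's HSD is about $6.1$. The value of $c_2$ is about $4.6$ for REGWQ, and about $4.8$ with $x=2\alpha/(3n)$. Observations spaced five standard errors apart are thus completely ranked by the adjusted procedure, while Tukey's HSD separates no two neighbours.

The proof of Proposition \ref{prop:alln}, in Appendix \ref{app:alln}, represents an observation with a lower center as a randomly truncated observation with a higher center. It then uses the fact that truncation favours large sets.

\begin{lemma}\label{lem:trunc}
For $p\ge2$ and $b\in(-\infty,\infty]$, let
\[
V_p(b)=\frac1p\,\PP\Bigl(R_p>c_p(x)\Bigm|\max_{i\le p}Z_i\le b\Bigr).
\]
Then $V_{p+1}(b)\le V_p(b)\le x$.
\end{lemma}
This lemma is proved in Appendix \ref{app:trunc}.

\section{A Comparison With Tukey's HSD and Its Sequential Variant}\label{sec:compare}
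Call the intervals \emph{perfect} if $[L_i,U_i]=[l_i,u_i]$ for all $i$. Let $\Theta_n(\Delta)$ be the set of vectors $\mu$ in which every group has at most two members and distinct centers differ by at least $\Delta$.

\begin{proposition}\label{prop:sep}
Fix $\alpha,\varepsilon\in(0,1)$ and let $n\to\infty$.
\begin{enumerate}[(a)]
\item If $\Delta=(4+\varepsilon)\sqrt{\log n}$, the REGWQ intervals are perfect with probability at least $1-\alpha-o(1)$, uniformly on $\Theta_n(\Delta)$.
\item If $\Delta=(4-\varepsilon)\sqrt{\log n}$, then for any method, the infimum over $\Theta_n(\Delta)$ of the probability of perfect intervals tends to zero.
\item If $\Delta=(2+2\sqrt2-\varepsilon)\sqrt{\log n}$ and $\mu_i=i\Delta$, the intervals from Tukey's HSD and from the sequential-rejective algorithm of \citet{AGZ17} are perfect with probability tending to zero.
\end{enumerate}
\end{proposition}
The proof is in Appendix \ref{app:sep}. In terms of the sample size per institution, the two earlier methods need asymptotically at least $(1+\sqrt2)^2/4\approx1.46$ times as much data for this task.

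\section{Discussion}\label{sec:discussion}
The step-down range test can be used for inference on ranks. For a fixed $\alpha$, it gives intervals of exact joint level, uniformly shorter than those of Tukey's HSD, for all but finitely many $n$. For sufficiently small $\alpha$ it does so for all $n$.

The natural conjecture is that Proposition \ref{prop:main} holds for all $n$ and $\alpha$. We have not proved this. For the values met in practice, the proven guarantees are those of Proposition \ref{prop:alln} and Lemma \ref{lem:two}. We also do not claim that the step-down intervals are contained in the sequential-rejective ones for every sample.

Our proofs use exchangeability, and they do not cover an estimated variance or the unequal standard errors allowed by \citet{AGZ17}. Known unequal standard errors can be equalized by adding independent noise. This preserves validity but loses power.

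\appendix
\section{Proofs of Propositions}

\subsection{Proof of Lemma \ref{lem:increasing}}\label{app:entropy}
We use the entropy argument behind the inequalities of \citet{Han}. Let $p\ge3$ and $\theta=c_p(x)$. Let $\nu$ be the law of $(Z_1,\dots,Z_p)$ given $R_p\le\theta$, and let $\nu_k$ be its marginal on $k$ coordinates. Let $D_k$ be the Kullback--Leibler divergence of $\nu_k$ from the standard Gaussian law. Then $D_0=0$ and $D_p=px$. Since $\nu_{p-1}$ is supported on $\{R_{p-1}\le\theta\}$, we have $D_{p-1}\ge-\log\PP(R_{p-1}\le\theta)$.

By the chain rule and exchangeability, $D_k-D_{k-1}$ is the mean divergence from $\mathcal N(0,1)$ of the $\nu$-law of $Z_p$ given $Z_1,\dots,Z_{k-1}$. By convexity, it is nondecreasing in $k$. Take $k=\lfloor p/2\rfloor$, and let $I=D_p-D_k-D_{p-k}\ge0$, which is the divergence of $\nu$ from $\nu_k\otimes\nu_{p-k}$. Then
\[
p(D_p-D_{p-1})\ge(D_p-D_k)+(D_p-D_{p-k})=px+I .
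\]
Therefore
\begin{equation}\label{eq:han}
\PP\bigl(R_{p-1}\le c_p(x)\bigr)\ge\exp\{-(p-1)x+I/p\},
\end{equation}
and in particular $c_{p-1}(x)\le c_p(x)$. \qed\\

For REGWQ, put $a_p=-\log\PP(R_p\le c_p)$. Then $a_1=0$, and $a_p=px$ for $p\ge2$, except that $(n-1)x\le a_{n-1}\le nx$ when $n\ge3$. So $a_p$ is nondecreasing, and $px\le a_p\le2px$ for $p\ge2$. A part of size $n-1$ in a partition of $n$ comes with a part of size one. Hence
\begin{equation}\label{eq:product}
\prod_k\PP(R_{p_k}\le c_{p_k})\ge1-\alpha\qquad\text{whenever }\sum_kp_k=n.
\end{equation}

\subsection{Proof of Lemma \ref{lem:two}}\label{app:two}
If all centers are equal, both an error and a failure of coverage occur exactly when $R_n>c_n$, which has probability $\alpha$. Otherwise, let $H$ be a group of size $m$ with center $0$, and $G$ a group of size $q=n-m$ with center $t>0$. Put $r=c_n$ and
\begin{gather*}
D=\max_Hy-\min_Gy,\qquad D'=\max_Gy-\min_Hy,\\
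A=\{R(H)\le c_m,\ R(G)\le c_q\},\qquad A'=\{R(H)\le r,\ R(G)\le r\}.
\end{gather*}
There is no error if the whole sample is accepted, which is the event $A'\cap\{D\le r,D'\le r\}$. There is also none on $A\cap\{D'>r\}$. Indeed, on this event $\max_Gy>\max_Hy$, so an observation of $H$ exceeding $\min_Gy$ can be added to the accepted set $G$.

On $A'$ we have $D+D'\le2r$, so $D$ and $D'$ cannot both exceed $r$. The two error-free events therefore have total probability
\[
F(t)=\PP(A')-\PP_t(A',\,D>r)-\PP_t(A'\setminus A,\,D'>r).
\]
We have $F(0)\ge\PP(R_n\le r)=1-\alpha$, and $F(\infty)=\PP(A)\ge1-\alpha$ by \eqref{eq:product}. It suffices to show that $F$ first increases and then decreases, where either phase may be absent.

On $A'\cap\{D'=r\}$, all observations lie in $[s_1,s_1+r]$, where $s_1=\min_Hy$. Put $s_2=t-r-s_1$ and
\[
k_p(s)=\varphi(s)\{\Phi(s+r)-\Phi(s)\}^{p-1},\qquad
e_p(s)=\frac{\int_{c_p}^re^{-sv-v^2/2}\,dv}{\int_0^re^{-sv-v^2/2}\,dv}.
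\]
This configuration has density $mq\,k_m(s_1)k_q(s_2)$. Given the configuration, $A$ fails with probability
\[
\omega(s_1,s_2)=1-\{1-e_m(s_1)\}^{m-1}\{1-e_q(s_2)\}^{q-1}.
\]
The configuration $A'\cap\{D=r\}$ on the same interval is obtained by exchanging the two extreme observations, which multiplies the density by $e^{-rt}$. Thus
\[
F'(t)=mq\,e^{-rt}\int k_m(s_1)k_q(s_2)\bigl\{1-e^{r(r+s_1+s_2)}\omega(s_1,s_2)\bigr\}\,ds_1 .
\]
For $u\ge0$ we have $e_p(s+u)\ge e^{-ru}e_p(s)$. Also, $\omega$ is nonnegative, nondecreasing and concave in each of $e_m$ and $e_q$. Hence $e^{r(s_1+s_2)}\omega(s_1,s_2)$ is nondecreasing in each argument.

\citet{Efron} proved that if $S_1,S_2$ are independent with log-concave densities and $g$ is nondecreasing in each argument, then $\EE\{g(S_1,S_2)\mid S_1+S_2=s\}$ is nondecreasing in $s$. The functions $k_p$ are log-concave. So $F'(t)$ is a positive function times a nonincreasing function of $t$, as required. \qed

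\subsection{Estimates for the critical values}\label{app:estimates}
Here and in Appendix \ref{app:main}, the $c_p$ are the REGWQ values and $x=-\log(1-\alpha)/n$. We write
\[
c=c_2,\qquad \pi_p=\PP(Z_1-Z_2>c_p)=\bPhi(c_p/\sqrt2).
\]
The letters $\kappa$ and $C$ denote positive constants which depend only on $\bar\alpha$ and may change from line to line. Since $\pi_2\le2x\le C\alpha/n$, we can make $c$ as large as we wish by the choice of $C_0$. We often use
\begin{equation}\label{eq:tail}
\bPhi(u+v)\le e^{-uv-v^2/2}\,\bPhi(u),\qquad u,v\ge0 .
\end{equation}
The union bound gives $p(p-1)\pi_p\ge1-e^{-a_p}\ge\kappa px$ for $2\le p\le n$. Together with $nx\le C$ and Mills' ratio, this yields
\begin{equation}\label{eq:basic}
\pi_p\ge\kappa x/p,\qquad x\ge\kappa e^{-c^2/4}/c,\qquad n\le Cce^{c^2/4},\qquad c\le c_p\le2c .
\end{equation}

Fix $p\ge2$, write $\theta=c_p$, and let
\[
J=(-\theta/2+1/\theta,\ \theta/2-1/\theta),\qquad J^+=(\theta/2,\ \theta/2+1/\theta).
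\]
The range exceeds $\theta$ if one half of the sample has a value above $\theta/2$ and the other half has a value below $-\theta/2$. So $\{1-\Phi(\theta/2)^{\lfloor p/2\rfloor}\}^2\le\bar\alpha$, which gives $p\bPhi(\theta/2)\le C$. By Mills' ratio,
\begin{equation}\label{eq:J}
\PP(Z_1\in J)^p\ge\kappa,\qquad \PP(Z_1\in J^+)^2\ge\kappa\pi_p/c .
\end{equation}
Let $E_{ij}$ be the event that $-Z_i\in J^+$, $Z_j\in J^+$, and the other $p-2$ variables lie in $J$. On $E_{ij}$, the difference $Z_j-Z_i$ exceeds $c_p$ and no other difference does. These events are disjoint, and
\begin{equation}\label{eq:single}
\PP(E_{ij})\ge\kappa\pi_p/c .
\end{equation}

\begin{lemma}\label{lem:est}
For $2\le p\le N\le n$ and $2\le q\le n-3$,
\begin{gather}
\pi_p\le Ccx/p,\label{eq:piupper}\\
\pi_p-\pi_N\le Ccx\,(1/p-1/N),\label{eq:pidiff}\\
\PP(c_q<R_q\le c_{q+1})\ge\kappa x/c.\label{eq:rescue}
\end{gather}
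\end{lemma}
\begin{proof}
Summing \eqref{eq:single} gives $\kappa p(p-1)\pi_p/c\le\PP(R_p>c_p)\le2px$, which is \eqref{eq:piupper}.

Let $p<n$. Since $a_p\le a_{p+1}$, exchangeability gives
\[
\PP(c_p<R_p\le c_{p+1})\le\PP(R_p\le c_{p+1}<R_{p+1})\le\frac2{p+1}\PP(R_{p+1}>c_{p+1})\le4x .
\]
For each ordered pair $(i,j)$, consider the event that $c_p<Z_j-Z_i\le c_{p+1}$, that $|Z_i+Z_j|\le2/\theta$, and that the other variables lie in $J$. These events are disjoint and imply $c_p<R_p\le c_{p+1}$. Each has probability at least $\kappa(\pi_p-\pi_{p+1})/c$. So $\pi_p-\pi_{p+1}\le Ccx/\{p(p+1)\}$, and \eqref{eq:pidiff} follows by summation.

For \eqref{eq:rescue}, take $p=q+1$ in Appendix \ref{app:entropy}. Consider a point with one coordinate in $\pm J^+$ and the others in $J$. Its range stays below $\theta$ when further coordinates from $J$ are added. By \eqref{eq:J}, the densities of $\nu_k$ and $\nu_{p-k}$ relative to the Gaussian law are therefore at least $\kappa$ at such points. Using the events $E_{ij}$ with $i\le k<j$, we get
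\[
I\ge-\log(\nu_k\otimes\nu_{p-k})(R_p\le\theta)\ge(\nu_k\otimes\nu_{p-k})(R_p>\theta)\ge\kappa p^2\pi_p/c\ge\kappa px/c .
\]
By \eqref{eq:han}, the probability in \eqref{eq:rescue} is at least $e^{-qx}I/p\ge\kappa x/c$.
\end{proof}

\subsection{Proof of Proposition \ref{prop:main}}\label{app:main}
The equality for equal centers was noted in Appendix \ref{app:two}. By Lemma \ref{lem:two}, it remains to bound the error probability when there are at least three groups.

\paragraph{The leading error.} If errors occur, call the error $(i,j)$ with the largest $y_i-y_j$ the \emph{leading} one. For $i\ne j$ with $\mu_i\le\mu_j$, let $X_{ij}$ be the event that $(i,j)$ is the leading error, and put
\[
d_{ij}=\mu_j-\mu_i,\qquad S_{ij}=\{k:\mu_i\le\mu_k\le\mu_j\},\qquad s_{ij}=|S_{ij}| .
\]
On $X_{ij}$, all observations of $S_{ij}$ lie in $[y_j,y_i]$, since otherwise \eqref{eq:mono} would give a larger error. Hence $y_i-y_j>c_{s_{ij}}\ge c$. For each $i$, listing the indices $j$ by increasing $\mu_j$ shows that
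\begin{equation}\label{eq:harmonic}
\sum_j1/s_{ij}\le1+\log n\le Cc^2 .
\end{equation}
By \eqref{eq:tail}, $\PP(X_{ij})\le\pi_{s_{ij}}\exp(-cd_{ij}/2-d_{ij}^2/4)$. With \eqref{eq:basic}, \eqref{eq:piupper} and \eqref{eq:harmonic}, we obtain for every $d>0$
\begin{equation}\label{eq:far}
\sum_{d_{ij}\ge d}\PP(X_{ij})\le Cc^4x\exp\bigl(c^2/4-cd/2-d^2/4\bigr).
\end{equation}
For $d\ge0.45c$, this is at most $Cc^4xe^{-c^2/40}$.

Close pairs need a finer bound. Put $\delta=0.48c$. Let $B\supseteq S_{ij}$ be a set of $N$ indices whose centers are within $\delta$ of $(\mu_i+\mu_j)/2$, and let
\[
K=\#\bigl\{k\in B\setminus S_{ij}:\ |y_k-(y_i+y_j)/2|>c/2\bigr\}.
\]
On $X_{ij}$, at least $N-K$ observations lie in $[y_j,y_i]$, so
\begin{equation}\label{eq:NK}
X_{ij}\subseteq\{Z_i-Z_j>c_{N-K}+d_{ij}\}.
\end{equation}
The variable $K$ is independent of $Z_i-Z_j$. Its mean is at most $\eta(N-s_{ij})$, where $\eta=2\bPhi(0.02c/\sqrt{1.5})$ decreases faster than any power of $c$. Since $N-K\ge s_{ij}$, \eqref{eq:pidiff} gives
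\begin{equation}\label{eq:EK}
\EE\,\pi_{N-K}-\pi_N\le Ccx\eta\,\frac{N-s_{ij}}{Ns_{ij}} .
\end{equation}

Let $d_*$ be the smallest distance between two distinct centers. We distinguish three cases.

\paragraph{Case 1: $d_*\le0.45c$.} Cut the real line at the points $\xi+\delta\mathbb Z$, where $\xi$ is uniform on $[0,\delta)$. This divides the indices into \emph{cells} according to their centers. We first work with $\xi$ fixed. For a cell $T$, let $e_T$ be the number of pairs $(i,j)$ in $T$ with $\mu_i<\mu_j$. If $q_i$ is the size of the group of $i$, then $\sum_{i\in T}(|T|-q_i)=2e_T$. Summing over the cells with at least two members, put
\[
\Lambda=\sum_Te_T\pi_{|T|}\ \ge\ \kappa x\sum_Te_T/|T| .
\]

Let $A_T$ be the event that $Z_i-Z_j\le c_{|T|}$ for all $i,j\in T$ with $\mu_i\le\mu_j$, and let $A=\bigcap_TA_T$. The event $A_T$ holds if the $Z_i$, $i\in T$, have range at most $c_{|T|}$. It also holds on each of the $e_T$ events $E_{ij}$ with $\mu_i<\mu_j$, formed within $T$. By independence, \eqref{eq:product} and \eqref{eq:single},
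\begin{equation}\label{eq:gain}
\PP(A)\ge1-\alpha+\kappa\Lambda/c .
\end{equation}
The probability of no error is at least $\PP(A)-\sum\PP(A\cap X_{ij})$. We split the sum into three parts.

First, let $i$ and $j$ lie in the same cell $T$, and take $B=T$. By \eqref{eq:NK}, on $A\cap X_{ij}$ we have $c_{N-K}<Z_i-Z_j\le c_N$. The probability of this is the left side of \eqref{eq:EK}. Since $s_{ij}\ge q_i$, \eqref{eq:harmonic} shows that these pairs contribute at most
\[
Cc^3x\eta\sum_T\sum_{i\in T}\frac{|T|-q_i}{|T|}\le Cc^3\eta\Lambda .
\]

Second, consider a pair with $0<d_{ij}\le0.45c$, and take $B=\{k:\mu_j-\delta\le\mu_k\le\mu_i+\delta\}$. By \eqref{eq:NK}, \eqref{eq:tail} and \eqref{eq:EK},
\[
\PP(X_{ij})\le e^{-cd_{ij}/2}\bigl(\pi_{|B|}+Ccx\eta/s_{ij}\bigr).
\]
The pair is split by the cuts with probability $d_{ij}/\delta$, and $(d_{ij}/\delta)e^{-cd_{ij}/2}\le C/c^2$. With probability at least $1/16$ it lies in a single cell $T$, in which case $T\subseteq B$ and $\pi_{|B|}\le\pi_{|T|}$. Averaged over $\xi$, the split pairs with $d_{ij}\le0.45c$ therefore contribute at most
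\[
\frac C{c^2}\,\EE_\xi\sum_T\ \sum_{i,j\in T:\,\mu_i<\mu_j}\Bigl(\pi_{|T|}+\frac{cx\eta}{s_{ij}}\Bigr)\le\frac C{c^2}(1+c^3\eta)\,\EE_\xi\Lambda .
\]
In the last step we used, for $i\in T$,
\[
\sum_{j\in T:\,\mu_j>\mu_i}\frac1{s_{ij}}\le\min\Bigl\{\frac{|T|-q_i}{q_i},\,Cc^2\Bigr\}\le Cc^2\,\frac{|T|-q_i}{|T|},
\]
which follows by treating $q_i\ge|T|/2$ and $q_i<|T|/2$ separately.

Third, the pairs with $d_{ij}>0.45c$ are covered by \eqref{eq:far}. Averaging \eqref{eq:gain} over $\xi$, we find
\[
\PP(\text{no error})\ge1-\alpha+\bigl(\kappa/c-C/c^2-Cc^3\eta\bigr)\EE_\xi\Lambda-Cc^4xe^{-c^2/40}.
\]
With probability at least $1/16$, some cell contains two distinct centers, and then $e_T\ge|T|-1\ge|T|/2$. So $\EE_\xi\Lambda\ge\kappa x$, and the right side exceeds $1-\alpha$ when $c$ is large.

\paragraph{Case 2: $d_*>0.45c$ and some group is a singleton.} From now on, let $A$ be the event that every group is accepted, and let $X$ be the event that the leading error is of type III. There is no error on $A\setminus X$. All groups have size at most $n-2$, so $\PP(A)\ge e^{-(n-1)x}\ge(1-\alpha)(1+x)$. By \eqref{eq:far}, $\PP(X)\le Cc^4xe^{-c^2/40}$. This is less than $(1-\alpha)x$ for large $c$.

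\paragraph{Case 3: $d_*>0.45c$ and no group is a singleton.} All group sizes now lie between $2$ and $n-4$. Let $A'\supseteq A$ be the convex set on which $R(G)\le c_{|G|+1}$ for every group $G$. Take two adjacent groups $H$ and $G$, of sizes $m$ and $q$, with centers $\mu_H<\mu_G$. Let $\Gamma$ be the event that all other groups are accepted and that
\[
c_q<R(G)\le c_{q+1},\qquad R(H)\le c_{m+1},\qquad \max_Hy\ge\min_Gy .
\]
On $\Gamma$, the leading error cannot lie within $G$. If it did, it would consist of the two extremes of $G$. If $\max_Hy\le\max_Gy$, then $G$ together with the top observation of $H$ is accepted, a contradiction. Otherwise \eqref{eq:mono} gives a larger error. The same argument, with the bottom observation of $G$, applies to $H$. So there is no error on $(A\cup\Gamma)\setminus X$. Since $\Gamma\subseteq A'\setminus A$ and $\PP(A)\ge1-\alpha$, it suffices to choose $H$ and $G$ such that
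\begin{equation}\label{eq:goal}
\PP(\Gamma)\ge\PP(A'\cap X).
\end{equation}

Suppose first that $d_*\le c$. Choose $H$ and $G$ at distance $d_*$, and let $t=\max(d_*-c/2,0)$. By \eqref{eq:rescue} and symmetry, with probability at least $\kappa x/c$ we have both $c_q<R(G)\le c_{q+1}$ and $\min_Gy\le\mu_G-c/2$. Now take $\theta=c_m$ in \eqref{eq:J}. With probability at least $\kappa e^{-t^2/2}/c$, a given $Z_i$ with $i\in H$ lies in $(t,t+1/\theta)$ and the others in $H$ lie in $J$. In that case $R(H)\le c_m$ and $\max_Hy\ge\mu_G-c/2$. Hence $\PP(\Gamma)\ge\kappa xc^{-2}e^{-t^2/2}$. The function
\[
c^2/4-cd_*/2-d_*^2/4+t^2/2
\]
decreases in $d_*$ on $[0.45c,c]$, so it is at most $-c^2/40$. Thus \eqref{eq:far} gives \eqref{eq:goal} for large $c$.

Suppose now that $d_*>c$. Let $Q$ be the law of $y$ given $A'$. The groups are independent under $Q$. Choose the adjacent groups which maximize $\tau=Q(\max_Hy\ge\min_Gy)$. The minimum $a$ and the range $r$ of $q$ standard Gaussian variables have joint density
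\[
q(q-1)\varphi(a)\varphi(a+r)\{\Phi(a+r)-\Phi(a)\}^{q-2}.
\]
Its logarithmic derivative in $r$ is $-(a+r)+(q-2)/\int_0^re^{(a+r)v-v^2/2}dv$, which decreases in $a$. The minimum is therefore stochastically decreasing in the range. By \eqref{eq:rescue}, for every real $u$,
\[
\PP\bigl(c_q<R(G)\le c_{q+1},\ \min_Gy\le u\bigr)\ge(\kappa x/c)\,Q\bigl(\min_Gy\le u\bigr).
\]
Taking $u=\max_Hy$ and integrating gives $\PP(\Gamma)\ge\kappa x\tau/c$. By \eqref{eq:far}, $\PP(X)\le Cc^4xe^{-c^2/2}$. This proves \eqref{eq:goal} if $\tau\ge e^{-0.45c^2}$.

If $\tau<e^{-0.45c^2}$, define $z$ by $\bPhi(z)=n\tau$. By \eqref{eq:basic}, $n\tau\le Cce^{-0.2c^2}$, so $z\ge0.6c$ for large $c$. Let $O$ be the set where every group lies entirely below the next one. Then $Q(O)\ge\Phi(z)$. A Gaussian law with identity covariance, conditioned on a convex set, satisfies the Gaussian isoperimetric inequality: if $Q(O)\ge\Phi(z)$, then the Euclidean $v$-neighbourhood of $O$ has measure at least $\Phi(z+v)$ \citep{Bakry,Caffarelli}. Every point of $X$ has $y_i-y_j>c$ for some pair with $\mu_i<\mu_j$, so its distance from $O$ exceeds $c/\sqrt2$. By \eqref{eq:tail} and \eqref{eq:basic},
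\[
\PP(A'\cap X)\le Q(X)\le n\tau\,e^{-zc/\sqrt2-c^2/4}\le Cc\,\tau e^{-0.42c^2}.
\]
On the other hand, $\PP(\Gamma)\ge\kappa\tau c^{-2}e^{-c^2/4}$. So \eqref{eq:goal} holds again. In all three cases, the required size of $c$ depends only on $\bar\alpha$. \qed

\subsection{Proof of Lemma \ref{lem:trunc}}\label{app:trunc}
Write $c_p=c_p(x)$ and $h=\varphi/\Phi$. The function $h$ is decreasing. It is also log-concave, because $(\log h)''(b)=-\operatorname{Var}(Z_1\mid Z_1\le b)$. Put
\[
\lambda(b,r)=-\log\Bigl(1-\frac{\Phi(b-r)}{\Phi(b)}\Bigr),\qquad
\psi_p(b)=-\frac1p\log\PP\Bigl(R_p\le c_p\Bigm|\max_{i\le p}Z_i\le b\Bigr),
\]
and $\lambda_p(b)=\lambda(b,c_p)$. Conditioning on the maximum gives
\[
e^{-p\psi_p(b)}=\Phi(b)^{-p}\int_{-\infty}^bp\,\varphi\,\Phi^{p-1}e^{-(p-1)\lambda_p}.
\]
By differentiation,
\begin{equation}\label{eq:ode}
\psi_p'=h\,\bigl(1-e^{p\psi_p-(p-1)\lambda_p}\bigr),\qquad
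\lambda_p'=(e^{\lambda_p}-1)\{h(b-c_p)-h(b)\}>0 .
\end{equation}
It follows that $0<p\psi_p<(p-1)\lambda_p$. As $\lambda_p(-\infty)=0$, the function $\psi_p$ increases from $0$ at $-\infty$ to $x$ at $+\infty$. Now $V_p=(1-e^{-p\psi_p})/p\le\psi_p\le x$, and $(1-e^{-p\psi})/p$ decreases in $p$ and increases in $\psi$. It is therefore enough to prove that $\psi_{p+1}\le\psi_p$.

\emph{Step 1: $\lambda_{p+1}/\lambda_p$ is nondecreasing.} We have
\[
\lambda(b,r)=\int_r^\infty\frac{ds}{M(b,s)},\qquad M(b,s)=\frac{\Phi(b)-\Phi(b-s)}{\varphi(b-s)}=\int_0^se^{(s-b)v-v^2/2}\,dv .
\]
The derivative $-\partial_b\log M(b,s)$ is the mean of the density proportional to $e^{(s-b)v-v^2/2}$ on $[0,s]$, which increases with $s$. The derivative $\partial_b\log\lambda(b,r)$ is the average of this mean over $s>r$ with weight $1/M(b,s)$, so it increases with $r$. The claim follows from $c_{p+1}\ge c_p$.

\emph{Step 2: $\rho=\psi_p/\lambda_p$ is nonincreasing.} By \eqref{eq:ode}, $\rho'=(\lambda_p'/\lambda_p)\,g(b,\rho)$, where
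\[
g(b,\rho)=\frac{1-e^{-(p-1-p\rho)\lambda_p(b)}}{e^{\lambda_p(b)}-1}\cdot\frac1{h(b-c_p)/h(b)-1}-\rho .
\]
For $0<\rho<(p-1)/p$, the function $g$ decreases in $\rho$. It also decreases in $b$. Indeed, $(1-e^{-a\lambda})/(e^\lambda-1)$ decreases in $\lambda$ for $a>0$, and $h(b-c_p)/h(b)$ increases by log-concavity. Suppose that $g_1=g(b_1,\rho(b_1))>0$ for some $b_1$. As we move to the left from $b_1$, both $b$ and $\rho(b)$ decrease, so $g$ stays at least $g_1$. Then
\[
\rho(b_1)-\rho(b)\ge g_1\log\{\lambda_p(b_1)/\lambda_p(b)\}\to\infty\qquad\text{as }b\to-\infty,
\]
which contradicts $\rho>0$.

\emph{Step 3.} Put $f=\psi_{p+1}-\psi_p$ and $E=p\lambda_{p+1}-(p-1)\lambda_p-\psi_p$. Then $f(\pm\infty)=0$, and $E/\lambda_p$ is nondecreasing by Steps 1 and 2. By \eqref{eq:ode},
\[
f'=h\,e^{p\psi_p-(p-1)\lambda_p}\bigl(1-e^{(p+1)f-E}\bigr).
\]
Suppose that $f(b_1)>0$. If $E(b_1)\le0$, then $E\le0$ on $(-\infty,b_1]$, and there $f'<0$ wherever $f>0$. This contradicts $f(-\infty)=0$. If $E(b_1)>0$, then $E>0$ on $[b_1,\infty)$. Since $f\le x$, on this interval $f'\ge-(p+1)e^{(p+1)x}hf$ wherever $f>0$. As $\int_{b_1}^\infty h<\infty$, this contradicts $f(+\infty)=0$. Hence $f\le0$. \qed

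\subsection{Proof of Proposition \ref{prop:alln}}\label{app:alln}
We may assume that $c_p=c_p(x)$ and $\mu_1\le\dots\le\mu_n$. Divide the indices into consecutive blocks: single indices for \eqref{eq:III}, and the groups for \eqref{eq:both}. Call a declaration $i\succ j$ \emph{bad} if the block of $i$ equals or precedes the block of $j$. Every error that we have to count is a bad declaration.

For a block $G$, let $L$ be the union of the preceding blocks. Let $F_G$ be the event that the procedure makes a bad declaration when applied to $L\cup G$, but none when applied to $L$, with the same critical values. A bad declaration on the whole sample implies some $F_G$. If the first block is a single index, its event $F_G$ is empty. It therefore suffices to prove, with $q=|G|$, that
\begin{equation}\label{eq:block}
\PP(F_G)\le w_qx,\qquad\text{where }w_1=1\text{ and }w_q=3q/2\text{ for }q\ge2 .
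\end{equation}
In the rest of the proof, all indices belong to $L\cup G$, and the center of $G$ is $0$.

\emph{Step 1: random truncation.} If $\mu_k<0$, put $\beta_k=y_k+\zeta_k/|\mu_k|$, where the $\zeta_k$ are standard exponential variables, independent of each other and of $y$. If $\mu_k=0$, put $\beta_k=\infty$. Given $\beta$, the density of the observations is proportional to $\prod_k\varphi(y_k)\mathbf 1\{y_k\le\beta_k\}$. From now on we condition on $\beta$.

Let $b$ be the largest observation, $P=\{k:\beta_k\ge b\}$, and $p=|P|$. The set $P$ contains $G$ and the index of $b$. Permuting the observations within $P$ changes neither $b$, nor $P$, nor the density. Hence, given the set of values in $P$ and the observations outside $P$, all arrangements of these values on $P$ are equally likely.

\emph{Step 2: counting arrangements.} Call a value \emph{low} if the procedure applied to $L\cup G$ declares it to be below $b$. This does not depend on the arrangement. On $F_G$, a bad declaration $i\succ j$ must have $j\in G$, since otherwise it would also be made within $L$. By \eqref{eq:mono}, $y_j$ is low, and so $R(P)>c_p$. Moreover, if $b$ has its index in $L$, then no later index of $L$ carries a low value.

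We use a rotation argument in the spirit of \citet{Dvoretzky}. Suppose that $P$ contains a low value, and place its indices in increasing order on a circle. The first low value after $b$ has a uniformly distributed position, so it falls in $G$ with probability $q/p$. If $F_G$ occurs and this value is not in $G$, then $b$ is in $G$, the block $G$ contains a low value, and all its low values precede $b$. This is impossible for $q=1$. For $q\ge2$, reversing the order within $G$ maps this event to a disjoint one in which $b$ is still in $G$. So it has probability at most $q/(2p)$. Altogether,
\[
\PP(F_G\mid\beta)\le w_qW(\infty),\qquad W(t)=\EE\Bigl[\tfrac1p\mathbf 1\{R(P)>c_p\}\Bigm|\beta,\ b\le t\Bigr].
\]

\emph{Step 3: removing the truncation.} Let $p(t)=\#\{k:\beta_k\ge t\}$. We show that $W(t)\le V_{p(t)}(t)$ whenever $p(t)\ge2$, by induction on the number of $\beta_k$ below $t$. If there is none, equality holds. Otherwise, let $s$ be the largest of them. Given $b\le t$, the $p(t)$ observations with $\beta_k\ge t$ are independent standard Gaussian variables truncated at $t$, and the others are at most $s$. If $b>s$, then $P$ consists of these $p(t)$ indices. Therefore
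\[
W(t)-V_{p(t)}(t)=\{\Phi(s)/\Phi(t)\}^{p(t)}\bigl\{W(s)-V_{p(t)}(s)\bigr\}.
\]
By induction and Lemma \ref{lem:trunc}, $W(s)\le V_{p(s)}(s)\le V_{p(t)}(s)$, which proves the claim.

If $p(\infty)\ge2$, we conclude that $W(\infty)\le x$. If $p(\infty)=1$ and $L$ is not empty, let $s$ be the largest finite $\beta_k$. Then $R(P)>c_p$ requires $b\le s$, and $W(\infty)\le W(s)\le x$. In the remaining case $W(\infty)=0$. This proves \eqref{eq:block}. \qed

\subsection{Proof of Proposition \ref{prop:sep}}\label{app:sep}
Put $\ell=\sqrt{\log n}$.

(a) By \eqref{eq:basic} and \eqref{eq:piupper}, $c_p=(2+o(1))\ell$ for fixed $p\ge2$, and $c_n\le5\ell$ for large $n$. With probability tending to one, $|Z_i|\le2\ell$ for all $i$, and $|Z_i-Z_j|\le(2+\varepsilon/2)\ell$ for the $\mathcal O(n)$ pairs with $|\mu_i-\mu_j|\le9\ell$. On this event, the centers of an accepted set span at most $9\ell$. Such a set has at most six members, and its range is at most $c_6<(2+\varepsilon/2)\ell$. It therefore cannot contain two distinct centers. So every pair of distinct centers is separated, and the intervals are perfect unless there is an error. Proposition \ref{prop:main} completes the proof.

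(b) For $k\le n/2$, let $\mu_{2k-1}=3k\Delta-\xi_k\Delta/2$ and $\mu_{2k}=3k\Delta+\xi_k\Delta/2$, where the $\xi_k$ are independent and uniform on $\{0,1\}$. If $n$ is odd, let $\mu_n=0$. Then $\mu\in\Theta_n(\Delta)$, and perfect intervals reveal every $\xi_k$. The Bayes rule finds them all with probability $\Phi(\Delta/\sqrt8)^{\lfloor n/2\rfloor}$. This tends to zero, because $\bPhi(\Delta/\sqrt8)=n^{-(1-\varepsilon/4)^2+o(1)}$.

(c) The sequential algorithm never rejects $\mu_i\le\mu_j$ when $y_i<y_j$. On the scale of differences, its critical values and that of Tukey's HSD are thus at least the $1-\alpha$ quantile of
\[
\max_{i<j}(Z_i-Z_j)\ \ge\ \max_{i\le n/2}Z_i-\min_{j>n/2}Z_j=(2\sqrt2+o_\PP(1))\ell .
\]
Perfect intervals require every pair to be separated in the correct direction. But the differences $y_{2k}-y_{2k-1}$ are independent $\mathcal N(\Delta,2)$ variables, and their minimum is $(2\sqrt2-\varepsilon+o_\PP(1))\ell$. \qed

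\end{document}
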